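\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\noindent{\LARGE On canonical metrics on subvarieties of Cartan domains\\[3pt] and their quotients}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract}\quad
We study the coefficients $a_1,a_2$ of the expansion of Rawnsley's $\varepsilon$-function for induced K\"ahler metrics, in arbitrary dimension and codimension. Firstly, we prove that a compact subvariety of a quotient of a bounded symmetric domain, or an algebraic subvariety of an arithmetic quotient, has constant $a_1$ (that is, constant scalar curvature) only if it is totally geodesic. The method also shows that Hodge metrics, and Weil--Petersson metrics on moduli spaces of Calabi--Yau manifolds, have constant scalar curvature only if they are locally symmetric. Secondly, we prove that a germ of complex submanifold of the complex hyperbolic space is totally geodesic as soon as $a_1$ is constant, or $a_2$ is constant, or its metric is extremal. This settles the hyperbolic case of a conjecture of Loi, Salis and Zuddas. Thirdly, we show that a compact submanifold of a complex torus with constant $a_1$ or constant $a_2$ is a translate of a subtorus.

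\smallskip
\noindent\textbf{Keywords}\quad Bounded symmetric domains $\cdot$ Rawnsley's $\varepsilon$-function $\cdot$ Constant scalar curvature $\cdot$ Totally geodesic subvarieties $\cdot$ Weil--Petersson metric

\smallskip
\noindent\textbf{Mathematics Subject Classification}\quad 32M15 $\cdot$ 32Q15 $\cdot$ 53C40 $\cdot$ 32G20

\section{Introduction}

Let $g_{i\bar j}=\partial_i\partial_{\bar j}\varphi$ be a K\"ahler metric on an $n$-dimensional complex manifold. Rawnsley's function $\varepsilon_\alpha$ is the diagonal of the Bergman kernel for the weight $e^{-\alpha\varphi}$, multiplied by that weight. Under suitable global hypotheses it has an expansion $\varepsilon_\alpha\sim\sum_j a_j\alpha^{n-j}$ as $\alpha\to\infty$. By Lu \cite{Lu} and Engli\v{s} \cite{E},
\begin{equation}\label{coef}
a_0=1,\qquad a_1=\frac12k,\qquad a_2=\frac13\Delta k+\frac1{24}|R|^2-\frac16|Ric|^2+\frac18k^2 .
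\end{equation}
Here $R$ is the curvature tensor, $Ric_{i\bar j}=-\partial_i\partial_{\bar j}\log\det g$, $k=g^{i\bar j}Ric_{i\bar j}$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. These expressions are local, and we take them as the definition of $a_1$ and $a_2$ for every K\"ahler metric. The metric is \emph{extremal} if the vector field $g^{i\bar j}(\partial_{\bar j}k)\partial_i$ is holomorphic.

All the $a_j$ are constant on a symmetric space. One would like to know when the constancy of a single coefficient forces symmetry. Let $N(z,\bar z)$ be the generic norm of a Cartan domain. On the Cartan--Hartogs domain $\{\|w\|^2<N(z,\bar z)^\mu\}$, let $g(\mu)$ be the metric with potential $-\log(N^\mu-\|w\|^2)$. For this family the answer was conjectured by Zedda \cite{Z} and proved by Feng and Tu.

\begin{Theorem}[Feng--Tu \cite{FT}]\label{thFT}
The coefficient $a_2$ of $g(\mu)$ is constant only when the Cartan--Hartogs domain is the complex hyperbolic space.
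\end{Theorem}

A much larger class of metrics is obtained from the generic norm by restricting $-\log N$ to complex submanifolds. No group acts on such a submanifold in general, and there is no formula for its Bergman kernel. Let $B^m$ be the unit ball with the hyperbolic metric, whose potential is $-\log(1-\|z\|^2)$. The classical result here is the following; the case of curves is due to Calabi \cite{C}.

\begin{Theorem}[Umehara \cite{U}]\label{thU}
A K\"ahler--Einstein submanifold of $B^m$ or of $\C^m$ is totally geodesic.
\end{Theorem}

Loi, Salis and Zuddas \cite{LSZ} conjectured that Theorem \ref{thU} remains true for extremal metrics, in particular for metrics with constant $a_1$, and they proved this for radial metrics. They also conjectured that in complex projective space only open subsets of flag manifolds occur. For that case see Kobayashi \cite{K}, Hulin \cite{H} and the recent work of Loi and Caib\u{a}r \cite{LC} on Einstein surfaces.

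In higher rank there is no local rigidity, since Mok \cite{M} constructed holomorphic isometries from the disc into the bidisc which are not totally geodesic. On the other hand, holomorphic isometries which are equivariant under lattices are rigid (Clozel--Ullmo \cite{CU}, Mok \cite{M}). In those results the metric of the source is assumed to be symmetric. Our main theorem assumes only that its scalar curvature is constant.

\begin{Theorem}\label{thA}
Let $\Omega$ be a bounded symmetric domain with a K\"ahler metric invariant under $\mathrm{Aut}^0(\Omega)$, and let $\Gamma\subset\mathrm{Aut}^0(\Omega)$ be discrete and torsion-free. Let $M\subset\Gamma\backslash\Omega$ be an irreducible subvariety. Assume that $M$ is compact, or that $\Gamma$ is arithmetic and $M$ is algebraic. Then the coefficient $a_1$ of the induced metric is constant on the smooth locus of $M$ if and only if $M$ is totally geodesic.
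\end{Theorem}

In particular, the metric induced on such a subvariety is K\"ahler--Einstein only if the subvariety is totally geodesic. In rank one no global assumption is needed, and the analogue of Theorem \ref{thFT} holds as well.

\begin{Theorem}\label{thB}
Let $M$ be a connected, not necessarily closed, complex submanifold of $B^m$ with the induced metric. The following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is totally geodesic;
\item[(ii)] $a_1$ is constant;
\item[(iii)] the metric is extremal;
\item[(iv)] $a_2$ is constant.
\end{enumerate}
\end{Theorem}

This proves the conjecture of \cite{LSZ} for complex hyperbolic spaces. For flat ambient spaces we obtain the compact case.

\begin{Theorem}\label{thC}
Let $M$ be a compact connected complex submanifold of a complex torus with a flat K\"ahler metric. If $a_1$ or $a_2$ is constant on $M$, then $M$ is a translate of a subtorus.
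\end{Theorem}

Theorem \ref{thA} is a special case of a statement on period maps. Let $\mathbb V_1,\dots,\mathbb V_s$ be polarized real variations of Hodge structure on a connected complex manifold $M$. We assume:
\begin{enumerate}
\item[$(*)$] either $M$ is compact K\"ahler, or $M$ is quasi-projective and each $\mathbb V_l$ is a direct summand of the real variation underlying a polarized integral variation.
\end{enumerate}
Let $\theta_l$ be the Higgs field of $\mathbb V_l$ and let $c_l>0$. The \emph{Hodge metric} $g(u,\bar u)=\sum_l c_l|\theta_l(u)|^2$ is K\"ahler on the open set $M^0$ where $\theta=\bigoplus\theta_l$ is injective.

\begin{Theorem}\label{thD}
Assume $(*)$.
\begin{enumerate}
\item[(i)] If the Hodge metric has constant scalar curvature on a nonempty open subset of $M^0$, then it is locally symmetric and the period map is totally geodesic. By the latter we mean that $\theta(TM^0)$ is parallel for the Hodge connection.
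\item[(ii)] Let $M$ be a smooth quasi-projective variety parametrizing polarized Calabi--Yau manifolds of any dimension, with bijective Kodaira--Spencer map. If the Weil--Petersson metric of $M$ has constant scalar curvature, then it is locally symmetric.
\end{enumerate}
\end{Theorem}

Several cases remain open. We do not prove the conjecture of \cite{LSZ} for arbitrary germs in $\C^m$ or in projective space, and we do not treat $a_2$ in quotients of domains of higher rank.

The proofs start from Calabi's polarization \cite{C}, which is also the basic tool in \cite{U,CU,M}. The point we add is that a polarized curvature identity passes from the jets of $M$ to their \emph{complex} Zariski closure. That closure contains jets for which the curvature can be computed: jets transverse to the sphere in Theorem \ref{thB}, and dilated jets in Theorem \ref{thA}. Zariski closures of jets and their invariance under monodromy are familiar from functional transcendence \cite{UY,MPT}. The boundary computation in Section 3 is of the kind introduced by Klembeck \cite{Kl}.

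Section 2 contains the polarization lemma, and Section 3 the proof of Theorem \ref{thB}. In Section 4 we bring in the monodromy group and prove Theorems \ref{thA} and \ref{thD}. In Section 5 we compute the poles of the polarized coefficients and deduce Theorem \ref{thC}.

\section{The coefficients as functions of two jets}

Let $Y$ be a smooth algebraic variety and $\overline Y$ its conjugate. We consider potentials of the form
\begin{equation}\label{pot}
\varphi(y)=-\sum_l c_l\log|N_l(y,\bar y)| ,
\end{equation}
where the $c_l$ are real and $N_l$ is a Hermitian symmetric algebraic section of $L_l\boxtimes\overline{L_l}$ on $Y\times\overline Y$, for a line bundle $L_l$ on $Y$. For the ball, $Y=\C^m$ and $N(y,\overline{y'})=1-\langle y,y'\rangle$.

Let $J^r$ be the algebraic variety of $r$-jets of holomorphic maps $(\C^n,0)\to Y$. To two germs $f,f'$ we attach the matrix
\[
g_{i\bar j}(z,\bar w)=-\sum_lc_l\,\frac{\partial^2}{\partial z_i\partial\bar w_j}\log N_l\big(f(z),\overline{f'(w)}\big).
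\]
Let $\mathcal O^r\subset J^r\times\overline{J^r}$ be the Zariski open set where all $N_l$ and $\det g$ are nonzero at $z=w=0$. The usual formulas for the curvature, applied to this matrix at $z=w=0$, define regular functions on $\mathcal O^r$. The function $k$ is regular on $\mathcal O^2$. The functions $a_2$ and $g^{i\bar j}\partial_{\bar j}k$ are regular on $\mathcal O^3$. At a point $(v,\bar v)$ they take their values for the metric induced by any germ with jet $v$. For a regular function $I$ on $\mathcal O^r$ we write $I(v)=I(v,\bar v)$.

\begin{Lemma}\label{polar}
Let $F$ be a connected complex manifold and $\jmath:F\to J^r$ a holomorphic map with $(\jmath(x),\overline{\jmath(x)})\in\mathcal O^r$ for all $x$. Let $\V$ be the Zariski closure of $\jmath(F)$, let $\V^\circ=\{v\in\V:(v,\bar v)\in\mathcal O^r\}$, and let $I$ be a regular function on $\mathcal O^r$. Then $\V$ is irreducible, and:
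\begin{enumerate}
\item[(i)] if $I\circ\jmath$ equals a constant $c$ on a nonempty open subset of $F$, then $I=c$ on $\V^\circ$;
\item[(ii)] if $I\circ\jmath$ is holomorphic, then $I$ is holomorphic on $\V^\circ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Irreducibility follows from the connectedness of $F$. The function $I(\jmath(x),\overline{\jmath(x')})$ is holomorphic on the complement of a proper analytic subset of $F\times\overline F$. This complement is connected and contains the diagonal, which is maximally totally real. In case (i) the function is therefore identically $c$. Since $\jmath(F)\times\overline{\jmath(F)}$ is Zariski dense in $\V\times\overline\V$, we get $I=c$ on $(\V\times\overline\V)\cap\mathcal O^r$.

In case (ii) the function does not depend on $x'$. The same density argument, with three factors, gives $I(v,\overline{v'})=I(v,\overline{v''})$ for all $v,v',v''\in\V$ for which both sides are defined. Hence $I(v,\bar v)=I(v,\overline{v_0})$ near any $v_0\in\V^\circ$, and this is holomorphic in $v$.
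\end{proof}

\section{Submanifolds of the complex hyperbolic space}

Let $f:U\to B^m$ be a holomorphic immersion of a connected open set $U\subset\C^n$. Put
\[
\rho=1-\|f\|^2,\qquad h_{i\bar j}=\langle f_i,f_j\rangle,\qquad \rho_i=-\langle f_i,f\rangle,\qquad \rho^i=h^{i\bar j}\rho_{\bar j},\qquad \tau=h^{i\bar j}\rho_i\rho_{\bar j}.
\]
These are functions of the $1$-jet of $f$. The induced metric is $g_{i\bar j}=h_{i\bar j}/\rho+\rho_i\rho_{\bar j}/\rho^2$. Therefore
\begin{equation}\label{ginv}
g^{i\bar j}=\rho\Big(h^{i\bar j}-\frac{\rho^i\rho^{\bar j}}{\rho+\tau}\Big),\qquad \det g=\frac{(\rho+\tau)\det h}{\rho^{n+1}},\qquad \Delta\log\rho=-n .
\end{equation}
Let $B$ be the second fundamental form and let $\sigma=\sum|B_{ik}|^2$ in a unitary frame. The Gauss equation reads
\[
R_{i\bar jk\bar l}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}-\langle B_{ik},B_{jl}\rangle .
\]
It gives $k=-n(n+1)-\sigma$, and
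\[
|Ric|^2=n(n+1)^2+2(n+1)\sigma+O(\sigma^2),\qquad |R|^2=2n(n+1)+4\sigma+O(\sigma^2),
\]
with constants depending only on $n$. From \eqref{coef} and \eqref{ginv} we obtain
\begin{align}
\sigma&=\Delta\log\big((\rho+\tau)\det h\big),\label{sigma}\\
a_2&=a_2^0-\frac13\Delta\sigma+\frac{3n^2-n-2}{12}\,\sigma+O(\sigma^2),\label{a2}
\end{align}
where $a_2^0=\frac1{24}(n-1)n(n+1)(3n+2)$ is the value for $B^n$. These identities hold for every immersive jet with $\rho>0$.

Let $\V_r$ be the Zariski closure of the set of $r$-jets of $f$ at the points of $U$. The projections $\V_3\to\V_2\to\V_0\subset\C^m$ are dominant. Let $\mathcal U\subset\V_3$ be a dense Zariski open set of smooth points on which $f_1,\dots,f_n$ are independent and the projections to $\V_2$ and $\V_0$ are submersions into the smooth loci.

Total differentiation in $z_i$ assigns to each $q\in\mathcal U$ a tangent vector $D_i$ of $J^2$ at the image of $q$, depending holomorphically on $q$. It is tangent to $\V_2$, because the total derivative of a polynomial vanishing on $\V_2$ vanishes on $\V_3$. So a local real analytic function $u$ on $\V_2$ defines functions $D_iu$, $\overline D_ju$ and
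\[
\Delta u=g^{i\bar j}\,\partial\bar\partial u(D_i,\overline D_j)
\]
on $\mathcal U$. They obey the usual rules of calculus. For $u=\sigma$ the last one is the term $\Delta\sigma$ in \eqref{a2}.

The submanifold $f(U)$ need not continue to the sphere, but the variety $\V_3$ does.

\begin{Lemma}\label{sphere}
There is a point $q\in\mathcal U$ with $\rho=0$, $d\rho\ne0$ and $\tau>0$.
\end{Lemma}

\begin{proof}
The image of $\mathcal U$ contains a dense Zariski open subset $A$ of the smooth locus of $\V_0$. The manifold $A$ is connected and unbounded, and it meets $B^m$. So the real analytic function $\rho$ changes sign on $A$, and it does so across a smooth piece of real hypersurface. At a general point of this piece, $\rho$ is a unit times an odd power of a real coordinate. The power is $1$, because $\partial\bar\partial\rho$ does not vanish. Choose $q\in\mathcal U$ above such a point.

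Suppose that $\tau=0$ on $\{\rho=0\}$ near $q$. Then $\rho_i=\rho u_i$ near the image of $q$ in $\V_2$, with $u_i$ real analytic. Applying $\overline D_j$ gives
\[
-h_{i\bar j}=\rho_{\bar j}u_i+\rho\,\overline D_ju_i ,
\]
and the right side vanishes at $q$. This is impossible, since $h$ is positive definite. So $\tau>0$ at some nearby point of $\{\rho=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Clearly (i) implies the other conditions. For the converses we work in a chart $U$ of $M$, and we take $q$ as in Lemma \ref{sphere}. By \eqref{ginv} and \eqref{sigma}, the function $\sigma$ extends real analytically to a neighbourhood of the image of $q$ in $\V_2$, and it vanishes on $\{\rho=0\}$.

(ii)$\Rightarrow$(i). If $\sigma$ is constant on $U$, then by Lemma \ref{polar}(i) it equals the same constant on $\{\rho>0\}$ near $q$. So the constant is $0$, and $B=0$.

(iii)$\Rightarrow$(ii). The functions $X^i=-g^{i\bar j}\overline D_j\sigma$ are real analytic near $q$, and they vanish on $\{\rho=0\}$ by \eqref{ginv}. By Lemma \ref{polar}(ii) they are holomorphic on $\{\rho>0\}$, hence in a full neighbourhood of $q$. A holomorphic function vanishing on a real hypersurface is zero. Since $\V_3$ is irreducible, the numerators of the $X^i$ vanish on all of $\V_3$. Thus $k$ is constant on $U$.

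(iv)$\Rightarrow$(i). Suppose that $\sigma\not\equiv0$ on $U$. By irreducibility, $\sigma$ does not vanish on any open subset of $\V_2$. Hence $\sigma=\rho^\nu s$ near the image of $q$, where $\nu\ge1$ is an integer and $s$ is real analytic and not identically zero on $\{\rho=0\}$. Moving $q$ slightly, we may assume that $s(q)\neq0$. By \eqref{ginv},
\[
g^{i\bar j}=O(\rho),\qquad g^{i\bar j}\rho_i=O(\rho^2),\qquad \rho^{-2}g^{i\bar j}\rho_i\rho_{\bar j}=\frac{\tau}{\rho+\tau}=1+O(\rho).
\]
It follows that $\Delta\sigma=\nu(\nu-n)s\rho^\nu+O(\rho^{\nu+1})$. Now \eqref{a2} becomes
\[
a_2=a_2^0+\frac{3n^2-n-2-4\nu(\nu-n)}{12}\,s\rho^\nu+O(\rho^{\nu+1}).
\]
By Lemma \ref{polar}(i) the left side is constant on $\{\rho>0\}$ near $q$. Therefore $4\nu(\nu-n)=3n^2-n-2$, that is,
\[
(2\nu-n)^2=4n^2-n-2 .
\]
For $n\ge2$ the right side lies strictly between $(2n-1)^2$ and $(2n)^2$, so there is no solution. For $n=1$ the only positive solution is $\nu=1$. But in that case $g^{1\bar1}=O(\rho^2)$ by \eqref{ginv}, so $\nu\geq2$ by \eqref{sigma}. Hence $\sigma\equiv0$.
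\end{proof}

\section{Monodromy and the proofs of Theorems \ref{thA} and \ref{thD}}

We fix notation for the variations in $(*)$; see \cite{G,S}. On the universal cover $\widetilde M$, let $V=\bigoplus V_l$ be the constant complexified fibre. At $x\in\widetilde M$ we have the Hodge decomposition $V=\bigoplus_pV^p$, and the Hodge filtrations $F^p_l$ of the $V_l$. The polarization gives a flat Hermitian form $Q$ on each $V_l$. The Hodge summands are $Q$-orthogonal and definite, with alternating signs.

Let $\fg=\bigoplus_l\mathrm{End}(V_l)$, with the Hodge norm weighted by the $c_l$. Let $\fg^d$ be the part which shifts the degree $p$ by $d$. The flat connection is $\nabla+\theta+\theta^*$, where $\nabla$ is the Chern connection of the Hodge bundles and $\theta$ takes values in $\fg^{-1}$. Let $E_x\in\fg$ act on $V^p$ as multiplication by $p$, and put $\delta_\lambda=\lambda^{-E_x}$ for $\lambda\in\C^*$. Conjugation by $\delta_\lambda$ multiplies $\fg^{-d}$ by $\lambda^d$.

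The period map $f:\widetilde M\to Y$ takes values in a product $Y$ of flag varieties. Let $N_{l,p}(y,\overline{y'})$ be the determinant of $Q$ between the subspaces $F_l^p$ of the flags $y$ and $y'$. The Hodge metric has the potential $\varphi\circ f$, where
\begin{equation}\label{hodgepot}
\varphi=-\sum_{l,p}c_l\log|N_{l,p}| .
\end{equation}
This is of the form \eqref{pot}.

Let $H\subset GL(V)$ be the Zariski closure of the monodromy group, with Lie algebra $\fh\subset\fg$. After replacing $M$ by a finite cover, we may assume that $H$ is connected. We use two standard facts. For compact $M$ see \cite{G,D,Si}, and for quasi-projective $M$ see \cite[\S7]{S}.
\begin{enumerate}
\item[(a)] The monodromy representation is semisimple, so $H$ is reductive.
\item[(b)] (Theorem of the fixed part.) The Hodge components of a flat global section of $V^{\otimes a}\otimes (V^*)^{\otimes b}$ are flat.
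\end{enumerate}
The following consequence is well known (compare Andr\'e \cite{A}). We include the proof.

\begin{Lemma}\label{mono}
Fix $x\in\widetilde M$. Then $\theta$ takes values in $\fh$, and there is $E'\in\fh\cap\fg^0$ with $\mathrm{ad}\,E'=\mathrm{ad}\,E_x$ on $\fh$. For every $\lambda\in\C^*$ there is $h_\lambda\in H$ with $\delta_\lambda\circ f=h_\lambda\circ f$.
\end{Lemma}

\begin{proof}
Since $H$ is reductive, it is the pointwise stabilizer of the space $\mathcal I$ of its invariant tensors. By (b), $\mathcal I$ is spanned by flat tensors of pure Hodge degree. For such a tensor $t$, the three terms of $\nabla t+\theta t+\theta^*t=0$ have different degrees, so $\theta t=0$. Hence $\theta$ takes values in $\fh$. Along any path, $f$ solves a differential equation with coefficients in $\fh$. So $f(\widetilde M)$ lies in the orbit $H\cdot f(x)$.

The group $\{\delta_\lambda\}$ preserves $\mathcal I$, so it normalizes $H$. Being connected, it centralizes the central torus of $H$. Derivations of a semisimple Lie algebra are inner, so $\mathrm{ad}\,E_x=\mathrm{ad}\,E'$ on $\fh$ for some $E'\in[\fh,\fh]$. Then $[E_x,E']=0$, which means $E'\in\fg^0$. The one-parameter group of $E_x-E'$ commutes with $H$ and fixes $f(x)$. It therefore acts trivially on $H\cdot f(x)$, and we may take $h_\lambda=\exp(-E'\log\lambda)$.
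\end{proof}

Let $\widetilde M^0$ be the preimage of $M^0$, and let $n=\dim M$. Let $F$ be the manifold of $2$-jets of local biholomorphisms $\psi:(\C^n,0)\to\widetilde M^0$. It is connected. Define $\jmath:F\to J^2$ by $\jmath(\psi)=j^2(f\circ\psi)$, and let $\V$ be the Zariski closure of $\jmath(F)$. The set $\jmath(F)$ is invariant under the monodromy group, and the stabilizer of $\V$ in $\prod_l GL(V_l)$ is algebraic. Hence
\begin{equation}\label{inv}
H\cdot\V=\V .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thD}(i)]
Let $c$ be the constant value of $k$. By Lemma \ref{polar}, $k=c$ on $\V^\circ$.

Fix $x\in\widetilde M^0$, and let $\fa=\theta(T_xM)\subset\fg^{-1}$. We use the chart $\xi\mapsto e^\xi\cdot f(x)$ of $Y$, where $\xi=\xi_1+\xi_2+\cdots$ and $\xi_d\in\fg^{-d}$. As a coordinate $z\in\fa$ on $\widetilde M$ we take the orthogonal projection of $\xi_1$ to $\fa$.

Griffiths transversality says that $e^{-\xi}de^{\xi}$ takes values in $\fg^{-1}$ along $f$. Its component of degree $-2$ gives $d\xi_2=\frac12[\xi_1,d\xi_1]$. Taking the exterior derivative shows that $\fa$ is abelian, so $d\xi_2=O(|z|^2)$. The components of lower degree give $d\xi_d=O(|z|^2)$ for $d\ge3$. Thus $f$ has the form
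\begin{equation}\label{jet}
\xi_1=z+\tfrac12B(z,z)+O(|z|^3),\qquad \xi_d=O(|z|^3)\quad(d\ge2),
\end{equation}
where $B$ is symmetric with values in $\fa^\perp\subset\fg^{-1}$.

For $|\lambda|=1$ the map $\delta_\lambda$ preserves $Q$. So in the holomorphic frames of the Hodge bundles given by $e^\xi$, the Hodge metrics have no linear terms at $\xi=0$. In these frames $\theta=d\xi_1$. Hence $B$ is the second fundamental form at $x$ of the holomorphic subbundle $\theta(TM)\subset\fg^{-1}$. For the same reason, the restriction of \eqref{hodgepot} to $\fg^{-1}$ contains only terms of equal degree in $\xi_1$ and $\overline{\xi_1}$:
\begin{equation}\label{potexp}
\varphi(\xi_1)=\mathrm{const}+|\xi_1|^2+\varphi_{2,2}(\xi_1)+\varphi_{3,3}(\xi_1)+\cdots .
\end{equation}

Now let $v_\lambda$ be the $2$-jet of the germ $z\mapsto\delta_\lambda f(z/\lambda)$. By Lemma \ref{mono} and \eqref{inv}, $v_\lambda\in\V$. By \eqref{jet} it is the jet of
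\[
\xi_1=z+\frac1{2\lambda}B(z,z),\qquad \xi_d=0\quad(d\geq2).
\]
Substitute this in \eqref{potexp} and discard the terms of degree at least three in $z$ or in $\bar z$, which do not affect the curvature at $0$. The potential becomes
\[
|z|^2+\varphi_{2,2}(z)+\frac{|B(z,z)|^2}{4|\lambda|^2}.
\]
So $v_\lambda\in\V^\circ$, and
\[
c=k(v_\lambda)=k_0-|\lambda|^{-2}\sum_{i,k}|B_{ik}|^2\qquad\text{for all }\lambda\in\C^*,
\]
where $k_0$ does not depend on $\lambda$. Hence $B=0$.

Since $x$ was arbitrary, $\theta(TM^0)$ is parallel. The map $\theta$ is a holomorphic isometry of $TM^0$ onto this subbundle, so it is parallel too. The curvature of $\nabla$ on $\fg$ is $-\mathrm{ad}[\theta,\theta^*]$. The curvature tensor of $M^0$ is therefore given by the triple bracket $[[\theta(u),\theta(v)^*],\theta(w)]$, and this is parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
A totally geodesic subvariety is locally symmetric, so $a_1$ is constant on it.

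Conversely, write $\Omega=\Omega_1\times\dots\times\Omega_s$ with irreducible factors. The adjoint representation of $\mathrm{Aut}^0(\Omega_l)$ defines a polarized real variation $\mathbb V_l$ on $\Gamma\backslash\Omega$, whose Hodge metric is a positive multiple of the Bergman metric of $\Omega_l$. So the given metric is a Hodge metric for suitable $c_l>0$. The Higgs field identifies $T\Omega$, with its Levi-Civita connection, with a parallel subbundle of $\fg^{-1}$.

If $M$ is compact, we pull the $\mathbb V_l$ back to a K\"ahler resolution of $M$. If $\Gamma$ is arithmetic, we pull them back to a finite cover of the smooth locus of $M$, on which they are summands of the integral adjoint variation. In both cases $(*)$ holds. By Theorem \ref{thD}(i), $TM$ is parallel in $T\Omega$ along the smooth locus. That is, $M$ is totally geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(ii)]
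Let $d$ be the dimension of the Calabi--Yau manifolds, and take the variation given by their primitive cohomology of degree $d$. Then $\dim V^d=1$. Put
\[
W_1=\mathrm{Hom}(V^d,V^{d-1}),\qquad W_2=\mathrm{Hom}(V^{d-1},V^{d-2}),
\]
and let $\pi:\fg^{-1}\to W_1\oplus W_2$ be the projection. The $W_1$-component of $\theta$ is an isometry from $TM$, with the Weil--Petersson metric, onto $W_1$. So $\pi\theta(TM)$ is the graph of a bundle map $\chi:W_1\to W_2$.

The Weil--Petersson potential is $-\log|N_d|$, which is of the form \eqref{pot}. The Gauss equation gives the well-known formula (see \cite{St,W})
\begin{equation}\label{wp}
R_{i\bar jk\bar l}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}+\langle\theta_i\theta_ke,\theta_j\theta_le\rangle
\end{equation}
in a unitary frame, where $e\in V^d$ is a unit vector. In particular $k=-n(n+1)+|\chi|^2$. Both formulas are local, and they hold for every horizontal germ whose tangent space projects isomorphically onto $W_1$.

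Fix $x$. By Lemma \ref{mono}, $\fh$ is graded; write $\fh^j=\fh\cap\fg^j$. Let $L\subset H$ be the connected subgroup with Lie algebra $\fh^0$. For $\ell\in L$, the germ $\ell\circ f$ is horizontal and passes through $f(x)$, and its tensor $\chi$ is $\ell\cdot\chi$. By Lemma \ref{polar} and \eqref{inv}, the norm $|\ell\cdot\chi|$ does not depend on $\ell$. A holomorphic map of constant norm into a Hermitian vector space is constant. Hence $\chi$ is $L$-invariant.

Let $W=\pi(\fh^{-1})$. It contains the graph of $\chi$, and
\[
W=\mathrm{graph}(\chi)\oplus(W\cap W_2)
\]
is a decomposition into $\fh^0$-modules. The algebra $\fh^0$ is the centralizer in $\fh$ of the semisimple element $E'$, so it contains a Cartan subalgebra of $\fh$. The module $\fh^{-1}$ is a sum of root spaces, so all weights of $W$ have multiplicity one. Consequently $W\cap W_2$ has only one invariant complement in $W$.

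The monodromy preserves $Q$, so $\fh^0$ is closed under adjoints. The orthogonal complement of $W\cap W_2$ in $W$ is therefore invariant, and it must be the graph of $\chi$.

Finally, $\fh$ is a flat graded subbundle of $\fg$, so $\fh^{-1}$ is $\nabla$-parallel. Then $W$, $W\cap W_2$ and the graph of $\chi$ are parallel as well. Thus $\nabla\chi=0$, and \eqref{wp} gives $\nabla R=0$.
\end{proof}

\section{The poles of $a_1,a_2$ and the proof of Theorem \ref{thC}}

For a torus the monodromy consists of translations, so no dilation is available. We show instead that the polarized coefficients have poles.

\begin{Lemma}\label{fold}
Let $g_{i\bar j}=\partial_{z_i}\partial_{\bar w_j}\varphi(z,\bar w)$, where $\varphi$ is holomorphic in $(z,\bar w)$ near a point $o$. Assume that $\det g$ is a unit times $t^\nu$, where $\nu\geq1$, $t(o)=0$ and $dt\ne0$. Assume also that $g(o)$ has rank $n-1$, and that its two kernels, in the $z$-directions and in the $\bar w$-directions, are transverse to $\{t=0\}$. Then $a_1$ and $a_2$ have poles along $\{t=0\}$.
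\end{Lemma}

\begin{proof}
Choose frames $e_i$ of the $z$-directions and $e'_j$ of the $\bar w$-directions, holomorphic in $(z,\bar w)$, such that $g(e_i,e'_j)=\mathrm{diag}(t^\nu,1,\dots,1)$. By hypothesis $\kappa=(e_1t)(e'_1t)$ is a unit. We have
\[
g^{-1}=t^{-\nu}e_1\otimes e'_1+O(1),\qquad Ric_{i\bar j}=\nu t^{-2}t_it_{\bar j}+O(t^{-1}).
\]
Hence, as $t\to0$,
\begin{equation}\label{poles}
k\sim\nu\kappa\,t^{-\nu-2},\qquad \Delta k\sim\nu(\nu+2)(\nu+3)\kappa^2t^{-2\nu-4}.
\end{equation}
This proves the claim for $a_1$.

For $a_2$ we must also estimate the quadratic terms in \eqref{coef}. The coordinate formula for the curvature gives
\[
R_{i\bar jk\bar l}=t^{-\nu}b_{ik}b'_{\bar j\bar l}+O(1),\qquad
b_{ik}=(\partial_kg_{i\bar q})(e'_1)^{\bar q},\qquad b'_{\bar j\bar l}=(\partial_{\bar l}g_{p\bar j})(e_1)^p ,
\]
and $b,b'$ are symmetric. We differentiate $g(e_1,e_1')=t^\nu$ and use that $g(e_1,\cdot)$ and $g(\cdot,e_1')$ are $O(t^\nu)$. This shows that $b(e_1,\cdot)$ and $b'(e_1',\cdot)$ are $O(t^{\nu-1})$.

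Now replace $e_1,e_1'$ by $t^{-\nu/2}e_1$, $t^{-\nu/2}e'_1$, so that the two frames become dual. In these frames, the estimates above show that every component of $R$ with at most two indices equal to $1$ is $O(t^{-\nu-1})$. Moreover $Ric_{1\bar1}\sim\nu\kappa t^{-\nu-2}$, and all other components of $Ric$ are $o(t^{-\nu-2})$. The remaining components of $R$ are determined by
\[
R_{1\bar11\bar l}=Ric_{1\bar l}-\sum_{i\ge2}R_{i\bar i1\bar l}
\]
and by the analogous identity for $R_{1\bar1l\bar1}$. So $R_{1\bar11\bar1}\sim\nu\kappa t^{-\nu-2}$, and all other components are $o(t^{-\nu-2})$.

Thus $|R|^2$, $|Ric|^2$ and $k^2$ are all asymptotic to $\nu^2\kappa^2t^{-2\nu-4}$. Since $\frac1{24}-\frac16+\frac18=0$, their leading terms cancel in \eqref{coef}. By \eqref{poles},
\[
a_2\sim\tfrac13\nu(\nu+2)(\nu+3)\kappa^2t^{-2\nu-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
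Let $\eta_1,\dots,\eta_m$ be the restrictions to $M$ of a unitary basis of the constant holomorphic $1$-forms of the torus. The polarized metric
\[
g(z,\bar w)=\sum_a\eta_a(z)\otimes\overline{\eta_a(w)}
\]
is holomorphic on all of $M\times\overline M$. Its determinant is a section of $K_M\boxtimes\overline{K_M}$ with no zeros on the diagonal. The polarized coefficients $a_1,a_2$ are meromorphic on $M\times\overline M$. If one of them is constant on the diagonal, it is constant everywhere, and so it has no poles.

Suppose first that $\det g$ has no zeros. Then $K_M$ is trivial, so all $n$-fold products of the $\eta_a$ are constant multiples of one form. The Gauss map is then constant, and $M$ is a translate of a subtorus.

Otherwise, let $Z$ be an irreducible component of $\{\det g=0\}$. We show that Lemma \ref{fold} applies at a general point of $Z$, which gives a contradiction.

Since $Z$ misses the diagonal, it contains no fibre of either projection. Hence both projections map $Z$ onto $M$. The slices $Z_w=Z\cap(M\times\{w\})$ are effective divisors of $M$, and they all have the same cohomology class.

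For fixed $w$, the forms $\zeta_j=\sum_ig_{i\bar j}(z,\bar w)dz_i$ are constant combinations of the $\eta_a$. So
\[
\omega_w=\sqrt{-1}\sum_j\zeta_j\wedge\overline{\zeta_j}
\]
is a closed semipositive form on $M$, and it is positive at the point $z=w$. Choose $w'$ such that $Z_{w'}$ passes through that point. Then
\[
\int_{Z_w}\omega_w^{n-1}=\int_{Z_{w'}}\omega_w^{n-1}>0 .
\]
So $(\zeta_1,\dots,\zeta_n)$ is injective on the tangent space of $Z_w$ at the general point of some component of $Z_w$.

Take $w$ general. Since $Z$ is irreducible, it follows that at a general point of $Z$ the matrix $g$ has rank $n-1$ and its kernel in the $z$-directions is transverse to $Z$. Exchanging the two factors gives the same for the other kernel. By Lemma \ref{fold}, both $a_1$ and $a_2$ have poles along $Z$. This contradiction completes the proof.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{A} Andr\'e, Y.: Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part. Compositio Math. \textbf{82}, 1--24 (1992)
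\bibitem{C} Calabi, E.: Isometric imbedding of complex manifolds. Ann. of Math. \textbf{58}, 1--23 (1953)
\bibitem{CU} Clozel, L., Ullmo, E.: Correspondances modulaires et mesures invariantes. J. Reine Angew. Math. \textbf{558}, 47--83 (2003)
\bibitem{D} Deligne, P.: Un th\'eor\`eme de finitude pour la monodromie. In: Discrete Groups in Geometry and Analysis, Progr. Math. \textbf{67}, 1--19. Birkh\"auser (1987)
\bibitem{E} Engli\v{s}, M.: The asymptotics of a Laplace integral on a K\"ahler manifold. J. Reine Angew. Math. \textbf{528}, 1--39 (2000)
\bibitem{FT} Feng, Z., Tu, Z.: On canonical metrics on Cartan--Hartogs domains. arXiv:1403.7975 (2014)
\bibitem{G} Griffiths, P.: Periods of integrals on algebraic manifolds III. Publ. Math. IH\'ES \textbf{38}, 125--180 (1970)
\bibitem{H} Hulin, D.: K\"ahler--Einstein metrics and projective embeddings. J. Geom. Anal. \textbf{10}, 525--528 (2000)
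\bibitem{Kl} Klembeck, P.: K\"ahler metrics of negative curvature, the Bergmann metric near the boundary, and the Kobayashi metric on smooth bounded strictly pseudoconvex sets. Indiana Univ. Math. J. \textbf{27}, 275--282 (1978)
\bibitem{K} Kobayashi, S.: Hypersurfaces of complex projective space with constant scalar curvature. J. Differential Geom. \textbf{1}, 369--370 (1967)
\bibitem{LC} Loi, A., Caib\u{a}r, M.: Projectively induced K\"ahler--Einstein surfaces. arXiv:2609.22832 (2026)
\bibitem{LSZ} Loi, A., Salis, F., Zuddas, F.: Extremal K\"ahler metrics induced by finite or infinite-dimensional complex space forms. J. Geom. Anal. \textbf{31}, 7842--7865 (2021)
\bibitem{Lu} Lu, Z.: On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch. Amer. J. Math. \textbf{122}, 235--273 (2000)
\bibitem{M} Mok, N.: Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric. J. Eur. Math. Soc. \textbf{14}, 1617--1656 (2012)
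\bibitem{MPT} Mok, N., Pila, J., Tsimerman, J.: Ax--Schanuel for Shimura varieties. Ann. of Math. \textbf{189}, 945--978 (2019)
\bibitem{S} Schmid, W.: Variation of Hodge structure: the singularities of the period mapping. Invent. Math. \textbf{22}, 211--319 (1973)
\bibitem{Si} Simpson, C.: Higgs bundles and local systems. Publ. Math. IH\'ES \textbf{75}, 5--95 (1992)
\bibitem{St} Strominger, A.: Special geometry. Comm. Math. Phys. \textbf{133}, 163--180 (1990)
\bibitem{UY} Ullmo, E., Yafaev, A.: A characterization of special subvarieties. Mathematika \textbf{57}, 263--273 (2011)
\bibitem{U} Umehara, M.: Einstein Kaehler submanifolds of a complex linear or hyperbolic space. T\^ohoku Math. J. \textbf{39}, 385--389 (1987)
\bibitem{W} Wang, C.-L.: Curvature properties of the Calabi--Yau moduli. Doc. Math. \textbf{8}, 577--590 (2003)
\bibitem{Z} Zedda, M.: Canonical metrics on Cartan--Hartogs domains. Int. J. Geom. Methods Mod. Phys. \textbf{9}, 1250011 (2012)
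\end{thebibliography}

\end{document}
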